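# A Gap Criterion for Zero Curvature at Quantum Critical Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that quantum phase transitions occur where the boundary of the quantum observable space (QOS) has zero curvature. We prove a version of this statement with an explicit threshold, for finite-range Hamiltonians in any dimension $d$. It covers scale-invariant critical points, continuous symmetry breaking, and Haldane-type topological transitions. If the gap is at least of order $|g-g_c|^a$, the exponent $\alpha$ of the radius of curvature obeys $2-(d+1)a\le\alpha\le2a$. Hence the curvature vanishes whenever $a<2/(d+1)$. Moreover, $a\ge2/(d+3)$, a lattice counterpart of the conformal unitarity bound. Above the threshold the zero-curvature condition can fail, and it does fail in the Kitaev honeycomb model.

*Introduction.—* A continuous quantum phase transition (QPT) closes the excitation gap, but its trace in the ground-state energy may be a divergent derivative or something far weaker. Song [1] proposed a universal signature in the QOS, the convex set of expectation values of the competing terms in the Hamiltonian. In that proposal, criticality occurs at boundary points of zero curvature, with $\kappa\sim\Delta$ for a gap $\Delta$. The evidence was second-order perturbation theory and three examples.

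Several related results are known. Flat faces of such convex sets describe symmetry breaking [2], and for finite matrices the boundary reflects level crossings and gaps [3]. A gap bounds ground-state response from above [4,5], so a divergent response requires a closing gap. The zero-curvature condition needs the opposite implication, which is a hyperscaling inequality of Josephson's type [6]. Sokal proved such an inequality for classical ferromagnets using correlation inequalities [7]. For quantum systems, a rigorous bound on the dynamical exponent is known in the frustration-free case [8]. We know of no Josephson inequality for general quantum Hamiltonians.

In this Letter we prove one. As in Ref. [7], the Schwarz inequality converts a change in the state into a lower bound on the curvature of the energy. The Lieb–Robinson bound takes the place of correlation inequalities, so no integrability, reflection positivity or frustration-freeness is needed.

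*Gapped Branches of the QOS.—* Consider finite-dimensional spins on $\mathbb Z^d$ with

$$H(g)=H_1+gH_2,\qquad H_1=\sum_xh_x,\quad H_2=\sum_xv_x .$$

Here $h_x,v_x$ are translates of Hermitian operators $h,v$ of finite range and norm at most one. We put the transition at $g=0$ and take $0<g\le g_1<1$. Periodic order is included by enlarging the unit cell.

Let $H_L(g)$ be the Hamiltonian on a torus or cube $\Lambda$ of side $L$. On a cube we allow $g$-independent boundary terms of bounded range and strength, which may select a broken-symmetry state.

A *gapped branch* is a family of translation-invariant states $\omega_g$, together with a continuous nondecreasing function $0<\Delta(g)\le1$ with $\Delta(0^+)=0$. We require, along a sequence $L\to\infty$:

1. For every $g_0>0$ and all large $L$, $H_L(g)$ has a nondegenerate ground state with gap at least $\Delta(g)$ for all $g\in[g_0,g_1]$.
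2. For every $g$ and every local $A$, $|\Lambda|^{-1}\sum_x|\langle A_x\rangle_{L,g}-\omega_g(A)|\to0$.

Thus $\Delta$ is only a lower bound on the gap. Nothing is assumed about the spectrum at $g=0$.

The ground-state energy density $e(g)$ is concave, and $m(g):=\omega_g(v)=e'(g)$. This function is locally Lipschitz (Appendix A), so $\chi=-m'\ge0$ exists almost everywhere. The QOS boundary is the curve $(e-gm,\,m)$, with curvature

$$\kappa=\frac1{(1+g^2)^{3/2}\,\chi}.$$

Up to bounded factors, the arc ending at the transition has mean radius of curvature $R(g)$. We define this radius and its exponent by

$$R(g)=\frac{m(0^+)-m(g)}g,\qquad \alpha=\limsup_{g\downarrow0}\frac{\log R(g)}{\log(1/g)} .$$

*Zero curvature* means $\limsup_{g\downarrow0}R(g)=\infty$, and it follows from $\alpha>0$. When positive, $\alpha$ is the usual specific-heat exponent.

*Zero Curvature Theorem.—* Gap closing alone cannot force a singular response on the gapped side. A fully polarized magnet has $\chi=0$ right up to its saturation field. We therefore consider three situations in which the ground state itself changes.

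**(A) Scale-invariant criticality.** Let $\omega_c$ be a weak limit point of $\omega_g$ as $g\downarrow0$. Define

$$\Gamma(\ell)=\sup|\omega_c(AB)-\omega_c(A)\omega_c(B)| .$$

The supremum runs over Hermitian $A,B$ of norm at most one, supported in cubes of side $\ell$ that are at distance at least $\ell$ and lie in a common cube of side $3\ell$. The condition is $\limsup_{\ell\to\infty}\Gamma(\ell)>0$.

This says that correlations between blocks survive coarse graining, and it makes no reference to symmetry. It holds, for example, if two centered block observables of unit variance have bounded fourth moments and a covariance bounded away from zero. To see this, truncate both at a large fixed value.

**(B) Continuous symmetry breaking.** Two gapped branches $\omega_g^\pm$ of the same $H(g)$, with the same $\Delta$, satisfy $\omega_g^+-\omega_g^-\to0$ weakly as $g\downarrow0$. Some local Hermitian $O$ with $\|O\|\le1$ has

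$$b(g):=|\omega_g^+(O)-\omega_g^-(O)|>0\qquad(g>0).$$

**(C) Haldane-type transition.** A spin-1 chain has $h,v$ invariant under rotations about the $z$ axis and the $\pi$ rotation about the $x$ axis. On rings it has gapped branches for both signs of $g$, with gap bound $\Delta(|g|)$. The states $\omega_g$ and $\omega_{-g}$ have opposite $\mathbb Z_2$ twist index [9], and $\omega_g-\omega_{-g}\to0$ weakly as $g\downarrow0$.

All three cases are controlled by the integral

$$\mathcal I(g)=\int_0^g\frac{\chi(s)^{1/2}}{\Delta(s)^{(d+1)/2}}\,ds .\tag{1}$$

**Theorem 1.** *In case (A), $\mathcal I(g)=\infty$. In case (B), $\mathcal I(g)\ge c\,[\log(4/b(g))]^{-d/2}$ for all $g$, with $c>0$ independent of $g$. In case (C), the integral diverges on at least one side of the transition.*

The mechanism is that $\mathcal I(g)$ bounds the total change of the state, between $g$ and the transition, inside a cube of side $1/\Delta(g)$. In each case the state must change by an amount of order one on that scale, up to a logarithm in case (B). The proof is in Appendices A and B.

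*Curvature and the Gap.—* The gap also limits how flat the boundary can be (Appendix C).

**Theorem 2.** *On every gapped branch, almost everywhere,*

$$\kappa\ge c\,\Delta^2\quad(d\ge1),\qquad\qquad\kappa\ge c\,\Delta^2\log(2/\Delta)\quad(d=1).$$

The first bound is the familiar sum-rule estimate (compare Ref. [5]). The logarithm appears to be new. It is a quantitative relative of Coleman's theorem [10] that requires no continuous symmetry.

Combining the two theorems gives the main consequence (Appendix D).

**Corollary.** *Suppose that $\Delta(g)=c_0|g|^a$ is a valid gap bound and that (A), (B) or (C) holds. In case (B), assume $b(g)\ge c_1g^\beta$ for some finite $\beta$. In case (C), let $\alpha$ be the larger of the two one-sided exponents. Then*

$$2-(d+1)a\;\le\;\alpha\;\le\;2a .\tag{2}$$

*In particular, the curvature vanishes at the transition whenever $a<2/(d+1)$. Furthermore,*

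$$a\ge\frac2{d+3}.\tag{3}$$

If the gap scales as $|g|^{\nu z}$, these statements hold with $a=\nu z$. At a conformal critical point, $v$ has scaling dimension $d+1-1/\nu$. Equation (3) then says that this dimension is at least $(d-1)/2$, which is the scalar unitarity bound [11]. Here it follows from locality, without Lorentz or conformal invariance.

*Examples.—* The XYZ chain shows that the constants are optimal in $d=1$. We rely here on its exact solution [12], which we do not rederive. Approach the critical XXZ line with $g\propto J_x-J_y$. The order parameter vanishes as a power of $g$, and the gap exponent is $a=\pi/2\mu$, where $\mu\in(0,\pi)$ labels the critical line. The singular energy scales as $g^{2a}$, apart from special values of $\mu$ with $a\ge1$.

For $1/2<a<1$, the lower bound in Eq. (2) is therefore an equality. For $a>1$, $\chi$ is bounded, so the threshold cannot be raised. As $\mu\to\pi$, both Eq. (3) and the upper bound in Eq. (2) become tight. The transverse-field Ising chain of Ref. [1] has $a=1$ and $\alpha=0$, exactly at the threshold.

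In $d=2$ the threshold is $2/3$. The numerical values $\nu\approx0.630$ for the Ising class and $\nu\approx0.672$ for the XY class [13], both with $z=1$, lie on opposite sides of it. This agrees with the known opposite signs of their specific-heat exponents.

The Kitaev honeycomb model [14] has a linearly opening fermion gap, so $a=1>2/3$. Reference [1] reports zero curvature on its phase boundary. In fact, all radii of curvature are finite there (Appendix E). The unrestricted zero-curvature condition is thus false, and a restriction such as ours is needed.

*Discussion.—* Zero curvature is forced when the gap opens quickly compared with the dimension, for both Landau and non-Landau transitions. The relation $\kappa\sim\Delta$ is replaced by the window (2). The gap bound is an input to this criterion, and we do not compute it for any particular model.

Three questions remain open. At $a=2/(d+1)$ we obtain $\alpha\ge0$, but not a logarithmic divergence. We have not shown that the threshold is optimal for $d\ge2$, or that the logarithm in Theorem 2 is optimal. Finally, topological transitions other than (C) are covered only through condition (A), and it would be useful to treat a jump of the Hall conductance directly.

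## Appendix A: Response of Block Observables

The constants $C,c>0$ may change from line to line. They never depend on $L$, $g$ or $\ell$. Let $\psi$ be the ground state of $H_L(g)$, and put $K=H_L-E_L$. We write $K^{-1}$ for the inverse on $\psi^\perp$, extended by zero.

We use the Lieb–Robinson bounds in the following form [15]. There is $u\ge1$ such that, for $A,B$ of norm at most one with disjoint supports $X,Y$,

$$\|[A(t),B]\|\le C|X|\,(e^{u|t|}-1)\,e^{-\mathrm{dist}(X,Y)} .\tag{A1}$$

If $A^Z(t)$ is evolved using only the terms inside a cube $Z\supset X$, then

$$\|A(t)-A^Z(t)\|\le C|X|\,e^{u|t|-\mathrm{dist}(X,Z^c)} .\tag{A2}$$

For Hermitian $A,B$, expanding the commutator gives

$$i\langle[A(t),B]\rangle=2\,\mathrm{Re}\langle A\psi,\sin(Kt)B\psi\rangle-2\,\mathrm{Im}\langle A\psi,\cos(Kt)B\psi\rangle .\tag{A3}$$

Let $A_\Lambda$ be the sum of the translates of $A$ that fit in $\Lambda$. Define

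$$\chi_L(A)=\frac2{|\Lambda|}\langle A_\Lambda\psi,K^{-1}A_\Lambda\psi\rangle .$$

**Lemma 1.** *If $A$ is Hermitian, $\|A\|\le1$, and $A$ is supported in a cube of side $\ell$, then*

$$\chi_L(A)\le w^2,\qquad w:=C(\ell+1/\Delta)^{d/2}\Delta^{-1/2}.$$

*Proof.* For $\varepsilon\ge\Delta$,

$$\int_0^\infty e^{-\Delta t}\sin(\varepsilon t)\,dt=\frac\varepsilon{\varepsilon^2+\Delta^2}\ge\frac1{2\varepsilon}.$$

By (A3),

$$\chi_L(A)\le\frac2{|\Lambda|}\int_0^\infty e^{-\Delta t}\,\|[A_\Lambda(t),A_\Lambda]\|\,dt .$$

Fix $x$. There are at most $C(\ell+t)^d$ translates $A_y$ within distance $C(\ell+t)$ of $A_x$, and each has $\|[A_x(t),A_y]\|\le2$. By (A1), the remaining translates contribute at most a constant in total. The commutator is therefore bounded by $C|\Lambda|(\ell+t)^d$. Integrating over $t$ proves the claim. ∎

**Lemma 2.** *The function $m$ is locally Lipschitz on $(0,g_1]$. For $A$ as in Lemma 1 and $0<g'<g$,*

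$$|\omega_g(A)-\omega_{g'}(A)|\le C\,(1+\ell\Delta(g))^{d/2}\,\mathcal I(g).\tag{A4}$$

*Proof.* First-order perturbation theory gives

$$\partial_g\langle A_\Lambda\rangle=-2\,\mathrm{Re}\langle v_\Lambda\psi,K^{-1}A_\Lambda\psi\rangle .$$

In particular, $m_L=\langle v_\Lambda\rangle/|\Lambda|$ satisfies $m_L'=-\chi_L(v)$. The Schwarz inequality for $K^{-1}\ge0$ and Lemma 1 give

$$|\Lambda|^{-1}|\partial_g\langle A_\Lambda\rangle|\le(-m_L')^{1/2}\,w .$$

Integrate over $[g',g]$, apply the Schwarz inequality to the integral, and let $L\to\infty$:

$$|\omega_g(A)-\omega_{g'}(A)|^2\le\big(m(g')-m(g)\big)\int_{g'}^gw(s)^2\,ds .$$

Taking $A=v$ shows that $m$ is locally Lipschitz. The same is then true of every $\omega_g(A)$. Dividing by $(g-g')^2$ and letting $g'\to g$ gives $|\partial_g\omega_g(A)|\le\chi^{1/2}w$ almost everywhere.

For $s\le g$, monotonicity of $\Delta$ gives $\ell+1/\Delta(s)\le(1+\ell\Delta(g))/\Delta(s)$. Integrating the derivative bound yields (A4). ∎

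If $\mathcal I$ is finite, then $\mathcal I(g)\to0$ as $g\downarrow0$. Hence $\omega_g$ converges weakly to a state $\omega_c$, and (A4) holds with $\omega_c$ in place of $\omega_{g'}$.

## Appendix B: Proof of Theorem 1

We first need a clustering bound with no prefactor that grows with the blocks. The filtering method is that of Ref. [15].

**Lemma 3.** *For $A,B$ as in the definition of $\Gamma(\ell)$ and every $k\ge1$,*

$$|\omega_g(AB)-\omega_g(A)\omega_g(B)|\le C_k\,(\ell\Delta(g))^{-k}.$$

*Proof.* Choose an even Schwartz function $\varphi$ with $\varphi(0)=1$ and Fourier transform supported in $[-1,1]$. Then

$$\int\frac{\varphi(\Delta t)\sin(\varepsilon t)}{\pi t}\,dt=1\qquad(\varepsilon\ge\Delta).$$

Integrate (A3) against the odd kernel $\varphi(\Delta t)/\pi t$. The integral converges absolutely because $[A,B]=0$. The even term drops out, leaving

$$2\big(\langle AB\rangle-\langle A\rangle\langle B\rangle\big)=\int\frac{\varphi(\Delta t)}{\pi t}\,i\langle[A(t),B]\rangle\,dt .$$

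By (A1), the times $|t|\le\ell/2u$ contribute at most $C\ell^de^{-\ell/2}$. The remaining times contribute at most

$$C\int_{\ell\Delta/2u}^\infty|\varphi(s)|\,\frac{ds}s .$$

Since $\Delta\le1$, both terms are at most $C_k(\ell\Delta)^{-k}$. Average over translates and let $L\to\infty$, using condition 2. ∎

**Case (A).** Suppose that $\mathcal I$ is finite. Apply (A4) to $A$, $B$ and $AB$, and combine with Lemma 3. For every $g$,

$$\Gamma(\ell)\le C_k(\ell\Delta(g))^{-k}+C(1+\ell\Delta(g))^{d/2}\,\mathcal I(g).\tag{B1}$$

Fix $M>1$. For large $\ell$, choose $g$ with $\ell\Delta(g)=M$. Then $g\to0$ as $\ell\to\infty$, so $\limsup\Gamma(\ell)\le C_1/M$. Since $M$ is arbitrary, this contradicts (A).

**Case (B).** We may assume that $\mathcal I$ is finite. Both branches have the same energy density, and hence the same $\mathcal I$. They also have the same limit $\omega_c$. We construct an observable that distinguishes them with order-one probability.

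Fix $g$, and put $\delta=b(g)/100$ and $\lambda=\log(1/\delta)$. Let $\gamma(t)$ be the centered Gaussian density with standard deviation $\sqrt{2\lambda}/\Delta$. Its Fourier transform is at most $\delta$ at frequencies $\varepsilon\ge\Delta$. Its mass outside $|t|\le t_0:=2\lambda/\Delta$ is also at most $\delta$.

The first property shows that, in the finite systems defining either branch,

$$\Big\|\Big(\int\gamma(t)O(t)\,dt-\langle O\rangle\Big)\psi\Big\|\le\delta .$$

Let $Z$ be a cube of side $\ell\le C\lambda/\Delta$ around the support of $O$, large enough that the error in (A2) is at most $\delta$ for $|t|\le t_0$. Define

$$O'=\int_{|t|\le t_0}\gamma(t)\,O^Z(t)\,dt .$$

This Hermitian operator depends only on the bulk Hamiltonian, so it is the same for both branches. Every translate away from the boundary satisfies $\|(O_x'-\langle O_x\rangle)\psi\|\le3\delta$. Writing $o_\pm=\omega_g^\pm(O)$ and using condition 2, we obtain

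$$\omega_g^\pm\big((O'-o_\pm)^2\big)\le9\delta^2 .$$

Put $A=\mathrm{sgn}\big(O'-\tfrac12(o_++o_-)\big)$. By Chebyshev's inequality, $A$ identifies the branch with error probability at most $36\delta^2/b^2<1/4$. Hence $|\omega_g^+(A)-\omega_g^-(A)|\ge1$.

Comparing each branch with $\omega_c$ through (A4) gives $1\le C\lambda^{d/2}\mathcal I(g)$. Since $\lambda\le C\log(4/b)$, the claim follows.

**Case (C).** We use Tasaki's twist estimate [9]. The unitary

$$U_\ell=\prod_{|j-1/2|\le\ell+1/2}\exp\Big(-2\pi i\,\frac{j+\ell}{2\ell+1}\,S_j^z\Big)$$

raises the energy of a ground state by at most $C/\ell$ for $\ell\ge\ell_0$. Its expectation is real in a state invariant under the $\pi$ rotation about $x$. A nondegenerate ground state on a ring has this invariance.

The gap therefore gives $1-\omega_{\pm g}(U_\ell)^2\le C/(\ell\Delta)$. The index is the sign of this expectation, which is independent of $\ell$ once $\ell>\max(\ell_0,C/\Delta)$.

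Take $\ell=C'/\Delta(g)$ with $C'$ large, and put $A=(U_\ell+U_\ell^\dagger)/2$. Then $\omega_g(A)$ and $\omega_{-g}(A)$ have opposite signs and modulus at least $1/2$. If both one-sided integrals $\mathcal I_\pm$ were finite, the branches would have a common limit. Equation (A4) would then give $1\le C[\mathcal I_+(g)+\mathcal I_-(g)]\to0$, a contradiction. ∎

## Appendix C: Proof of Theorem 2

It suffices to bound $\chi_L(v)$ uniformly in $L$. Integrating in $g$ and letting $L\to\infty$ then gives the same bound for $\chi$ almost everywhere.

Since $K^{-1}\le K/\Delta^2$,

$$\chi_L(v)\le\frac{\langle[v_\Lambda,[H_L,v_\Lambda]]\rangle}{\Delta^2|\Lambda|}\le\frac C{\Delta^2}.$$

Now let $d=1$ and $1\le T\le1/\Delta$. Define

$$k_T(\varepsilon)=\int_0^T\Big(1-\frac tT\Big)\sin(\varepsilon t)\,dt=\frac{\varepsilon T-\sin\varepsilon T}{\varepsilon^2T}.$$

This function lies between two positive constant multiples of $\min(\varepsilon T^2,1/\varepsilon)$. The matrix

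$$G_{xy}(T)=2\,\mathrm{Re}\langle v_x\psi,k_T(K)v_y\psi\rangle$$

is therefore positive semidefinite. By (A3),

$$G_{xy}(T)=\frac i2\int_0^T\Big(1-\frac tT\Big)\big\langle[v_x(t),v_y]+[v_y(t),v_x]\big\rangle\,dt .$$

For $|x-y|\le2uT$, use $|G_{xy}|\le(G_{xx}+G_{yy})/2$. For the other pairs, (A1) gives $|G_{xy}|\le CTe^{uT-|x-y|}$. Thus

$$\sum_{x,y}G_{xy}\le CT\sum_xG_{xx}+C|\Lambda|\,Te^{-uT}.$$

For $\varepsilon\ge\Delta$ we have $k_T(\varepsilon)\ge c\Delta^2T^2/\varepsilon$. The left side is therefore at least $c\Delta^2T^2|\Lambda|\chi_L(v)$, and

$$c\,\Delta^2\chi_L(v)\le\frac1{|\Lambda|}\sum_x\frac{G_{xx}(T)}T+e^{-uT}.$$

Sum this inequality over $T=1,2,4,\dots\le1/\Delta$. There are at least $c\log(2/\Delta)$ terms. Uniformly in $\varepsilon$,

$$\sum_T\frac{k_T(\varepsilon)}T\le C\sum_T\min\Big(\varepsilon T,\frac1{\varepsilon T}\Big)\le C .$$

Since $\|v_x\psi\|\le1$, the summed right side is bounded by a constant. Hence $\Delta^2\chi_L(v)\log(2/\Delta)\le C$. ∎

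## Appendix D: Proof of the Corollary

Suppose that $\alpha<\alpha'<2-(d+1)a$. Then $m(0^+)-m(g)\le Cg^{1-\alpha'}$ for small $g$. The Schwarz inequality gives

$$\int_{g/2}^g\chi^{1/2}\,ds\le Cg^{1-\alpha'/2}.$$

Summing over dyadic intervals in Eq. (1), we obtain

$$\mathcal I(g)\le Cg^\theta,\qquad\theta=1-\frac{\alpha'}2-\frac{(d+1)a}2>0 .$$

This contradicts Theorem 1 in each case. In case (B), the contradiction is with $\mathcal I(g)\ge c[\log(1/g)]^{-d/2}$. This proves the lower bound in Eq. (2).

If $a<1/2$, integrating Theorem 2 gives $R(g)\le Cg^{-2a}$, so $\alpha\le2a$. If $a\ge1/2$, boundedness of $m$ gives $\alpha\le1\le2a$. Comparing the two bounds on $\alpha$ yields Eq. (3). ∎

**Remark (power-law correlations).** Suppose only that $\Gamma(\ell)\ge c\ell^{-p}$ for arbitrarily large $\ell$. Any local two-point function decaying as $\ell^{-p}$ supplies this. In (B1), take $\Delta(g)=\ell^{\eta-1}$ with $\eta>0$ small and $k$ large. The bound $\mathcal I(g)\le Cg^\theta$ then forces $\theta\le pa$ as $\eta\downarrow0$. Hence $\alpha\ge2-(d+1+2p)a$.

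## Appendix E: Curvature of the Kitaev Honeycomb Model

Up to normalization, the ground-state energy density is [14]

$$e(\mathbf J)=-\int_{[-\pi,\pi]^2}|f_{\mathbf J}(\mathbf k)|\,d^2k,\qquad f_{\mathbf J}=J_xe^{ik_1}+J_ye^{ik_2}+J_z .$$

For complex $y\ne0$ and any $y'$,

$$|y+y'|+|y-y'|\le2\sqrt{|y|^2+|y'|^2}\le2|y|+\frac{|y'|^2}{|y|}.$$

Consequently, for every $\boldsymbol\delta\in\mathbb R^3$,

$$0\le2e(\mathbf J)-e(\mathbf J+\boldsymbol\delta)-e(\mathbf J-\boldsymbol\delta)\le3|\boldsymbol\delta|^2\int\frac{d^2k}{|f_{\mathbf J}|}.\tag{E1}$$

On the phase boundary $J_z=J_x+J_y$, with $J_x,J_y>0$, write $\mathbf k=(\pi,\pi)+\mathbf q$. Then

$$\mathrm{Re}f=J_x(1-\cos q_1)+J_y(1-\cos q_2)\ge c|\mathbf q|^2,$$

$$\mathrm{Im}f=-q_\perp+O(|\mathbf q|^3),\qquad q_\perp:=J_xq_1+J_yq_2 .$$

Thus $|f|\ge c(q_\parallel^2+|q_\perp|)$, where $q_\parallel$ is the orthogonal coordinate. Integrating $1/|f|$ over $q_\perp$ leaves only an integrable logarithm in $q_\parallel$. The integral in (E1) is therefore finite.

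The second differences of $e$ are thus bounded by $C|\boldsymbol\delta|^2$ in every direction, and the curvature does not vanish on the phase boundary. The divergence found in Ref. [1] came from setting $\nabla f=0$ where the Dirac cones merge. The dispersion there remains linear in one direction.

## References

1. C. Song, *Zero Curvature Condition for Quantum Criticality*, arXiv:2303.09591.
2. V. Zauner, D. Draxler, L. Vanderstraeten, J. Haegeman and F. Verstraete, New J. Phys. **18**, 113033 (2016).
3. I. M. Spitkovsky and S. Weis, arXiv:1703.00201; K. Szymański and K. Życzkowski, arXiv:2104.13884.
4. L. Campos Venuti and P. Zanardi, Phys. Rev. Lett. **99**, 095701 (2007).
5. T. Kuwahara, I. Arad, L. Amico and V. Vedral, arXiv:1502.05330.
6. B. D. Josephson, Proc. Phys. Soc. **92**, 269 and 276 (1967).
7. A. D. Sokal, J. Stat. Phys. **25**, 51 (1981).
8. R. Masaoka, T. Soejima and H. Watanabe, arXiv:2406.06415.
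9. H. Tasaki, Phys. Rev. Lett. **121**, 140604 (2018).
10. S. Coleman, Commun. Math. Phys. **31**, 259 (1973).
11. G. Mack, Commun. Math. Phys. **55**, 1 (1977).
12. R. J. Baxter, Ann. Phys. **70**, 323 (1972); J. D. Johnson, S. Krinsky and B. M. McCoy, Phys. Rev. A **8**, 2526 (1973); R. J. Baxter and S. B. Kelland, J. Phys. C **7**, L403 (1974).
13. F. Kos, D. Poland, D. Simmons-Duffin and A. Vichi, JHEP **08** (2016) 036.
14. A. Kitaev, Ann. Phys. **321**, 2 (2006).
15. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006); B. Nachtergaele, Y. Ogata and R. Sims, J. Stat. Phys. **124**, 1 (2006).
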